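# Full-Information Estimation of Heterogeneous Agent Models from Long Panels in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a likelihood-based inference method for heterogeneous agent models that combines macro time series with a panel following $N$ agents for $T$ periods. Aggregate shocks and individual states are both latent, and the individual dynamics need not mix. Our likelihood estimate is exactly unbiased and takes time linear in $N$ and polynomial in $T$. Its relative error vanishes in two regimes. If aggregate shocks have size $\sigma$ and $N\ge T$, it suffices that $NT\sigma^4$ be small, up to logarithms, with no identification condition. Under a standard conjecture about detecting spiked covariances, this threshold is sharp up to logarithms. If instead the panel identifies the shocks as they occur, shocks may have any size, $N$ need only exceed $T$ by a logarithmic factor, and the cost is $\tilde O(N+T^3)$ runs of an individual-level filter. In that setting the existing full-information estimate can require a number of draws exponential in $T$.

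## 1 Introduction

Heterogeneous agent models describe how households and firms accumulate assets and respond to aggregate conditions over many years. Administrative panels now record these histories for very large populations. Structural estimation has so far used them mainly through selected moments, because the likelihood requires integrating over both the aggregate shocks and every agent's latent states.

Liu and Plagborg-Møller (2023) showed that an unbiased likelihood estimate delivers exact Bayesian inference in these models. They average the micro likelihood over draws of the aggregate states given the macro data. Their method is designed for repeated cross sections, with a proposal for short panels. The first open problem in their conclusion is to find a feasible method for long panels.

This paper solves that problem for models that are smooth in the aggregate shocks and whose individual states lie on a grid. Given the shocks, each agent's likelihood is then a hidden Markov calculation. The difficulty is the remaining integral. Its dimension grows with $T$, its integrand is sharply peaked and not log-concave, and an agent's latent state can link the first period to the last.

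We construct a positive, exactly unbiased estimate of this integral and prove that it is accurate in two regimes.

- **Small shocks.** When $N\ge T$, it suffices that $NT\sigma^4$ be small, up to logarithms. The data may be informative about some shocks and silent about others. This is the regime in which the second-order terms dropped by linearization are too small to detect.
- **Identified shocks.** If the panel identifies the shocks as they occur, their size is unrestricted and $N\gtrsim T\log(NT)$ suffices. No starting value is needed.

Neither result assumes mixing, filter stability, or identification of the structural parameters. In particular, permanent unobserved heterogeneity is allowed.

We also prove two lower bounds. Averaging over macro smoothing draws can require on the order of $(N/\log NT)^{dT/2}$ draws when there are $d$ shocks. And an accurate unbiased estimate at a large constant value of $NT\sigma^4$ would solve a detection problem that is conjectured to be intractable.

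The guarantees are averages over data generated by the model. The constants are not optimized, and we report no numerical experiments.

**Literature.** Papp and Reiter (2020) estimate linearized heterogeneous agent models from panel moments. Liu, Plagborg-Møller, and Tan (2026) estimate one model block from impulse responses and note that their ability to use panels is limited. Almuzara et al. (2025) study income processes with macro shocks. Gagliardini and Gouriéroux (2014) derive efficiency bounds for panels with a latent common factor. Our subject is the computation of the structural likelihood itself.

Gaussian importance densities for latent states go back to Shephard and Pitt (1997) and Durbin and Koopman (1997). The closest algorithm for panels is that of Mesters and Koopman (2014), who integrate out individual and time effects by importance sampling. We are not aware of a complexity guarantee for such methods with latent individual dynamics. The Laplace approximation generally requires the sample size to exceed at least the squared dimension; see Shun and McCullagh (1995) and, for higher-order expansions, Katsevich and Katsevich (2026).

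Polynomial-time posterior sampling has been established by Belloni and Chernozhukov (2009), Nickl and Wang (2024), Altmeyer (2022), and Wang, Chen, and Chewi (2026). We borrow from Nickl and Wang the device of modifying the likelihood outside a neighborhood of a pilot estimate. This literature relies on local curvature of the likelihood, and on an initializer that is assumed or built for a particular model. Our first regime needs no curvature, and our second constructs the initializer. We also use annealed importance sampling (Neal, 2001) and the proximal sampler (Lee, Shen, and Tian, 2021; Chen et al., 2022).

**Outline.** Section 2 sets out the model. Section 3 presents the estimate and the main theorem. Section 4 applies it to a household model. Section 5 shows that the small-shock threshold is sharp. Section 6 concludes. Appendix A contains the proofs.

## 2 Framework

### 2.1 A general panel framework

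Fix the structural parameter $\theta$ and suppress it from the notation. Let $u=(u_1',\dots,u_T')'\in\mathbb R^n$, $n=dT$, collect the aggregate shocks. The initial aggregate state is known or included in $\theta$.

The macro data $\mathbf x$ follow a linear Gaussian state space model. The Kalman filter therefore gives $p(\mathbf x\mid\theta)$, and

$$u\mid \mathbf x\sim N(\mu,\Sigma).$$

The matrix $\Sigma$ may be singular, and the macro state may have any dimension.

Given $(u,\mathbf x)$, the *records* $y_1,\dots,y_N$ are i.i.d. with density $p_u$. A record is one unit's entire observed history. A bundle of one respondent from each of $T$ surveys is also a record, so repeated cross sections are a special case. Write

$$f(y;u)=\log p_u(y)=\log\int e^{\ell(y,s;u)}\,\nu(ds),\qquad F(u)=\sum_{i=1}^N f(y_i;u),$$

where $s$ is the unit's latent path and $e^{\ell}$ is the joint density of $(y,s)$. The full-information likelihood equals $p(\mathbf x\mid\theta)L$, where

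$$L=\int e^{F(u)}\,N(du;\mu,\Sigma).\tag{1}$$

**Assumption 1.** *The support of $(y,s)$ does not depend on $u$. On this support, $\ell$ is three times continuously differentiable in $u\in\mathbb R^n$, and its second and third derivatives have operator norm at most one.*

Any finite bounds can be reduced to one by changing the units of $u$. All quantities below are measured in these units. The assumption concerns only the dependence on aggregate shocks. Decision rules may be arbitrarily non-smooth in the individual states.

The next assumption is used only in the second regime. Let $\mathcal I(u)$ be the Fisher information of one record. Let $\mathcal I_t(u)$ be the information about $u_{1:t}$ in its first $t$ waves. Let $h_t(u,u')$ be the Hellinger distance between the laws of those waves, with $h^2=\int(\sqrt p-\sqrt{p'})^2$.

**Assumption 2.** *The law of the first $t$ waves depends only on $u_{1:t}$. There are $\lambda\in(0,1]$ and a product $U=U_1\times\dots\times U_T$ of cubes of diameter at most $R\ge1$ such that, for all $u\in U$ and $t\le T$:*

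1. *$\mathcal I_t(u)\succeq\lambda I$.*
2. *$h_t(u,u')^2\ge\lambda\min\{\|u_t-u_t'\|^2,1\}$ whenever $u'\in U$ differs from $u$ only at date $t$.*

We measure cost in *evaluations*. One evaluation computes $f(y_i;u)$ and its gradient for one record, possibly truncated. On a grid with $m$ nonzero transitions per period, the forward–backward recursion does this exactly in $O(Tm)$ operations plus the chain rule. Our remaining linear algebra costs $O(n^2)$ per evaluation and $O(n^3)$ per scoring step.

### 2.2 Example: Heterogeneous household model

Consider a Krusell and Smith (1998) economy solved on a grid by the method of Reiter (2009). The individual state consists of employment, assets, and permanent productivity. The aggregate state is

$$z_t=\sum_{j=0}^{t-1}\Psi_ju_{t-j},\qquad \sum_{j\ge0}\|\Psi_j\|\le\psi .$$

The solution provides a steady-state transition matrix $\bar\Lambda$ and its derivative $\dot\Lambda$ with respect to $z$. Set

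$$\Lambda(s'\mid s,z)\propto\bar\Lambda(s'\mid s)\exp\{z'\dot\Lambda(s'\mid s)/\bar\Lambda(s'\mid s)\}$$

on the support of $\bar\Lambda$. This is a transition matrix for every $z$. It agrees with the linearized solution to first order, including at the borrowing constraint. Let the observables be discrete functions of the individual state, or have Gaussian errors around means that are linear in $z_t$.

Then $\ell=\sum_t\ell_t(z_t)$, where the second and third derivatives of each $\ell_t$ are bounded by $\chi^2$ and $\chi^3$ for some constant $\chi$. Young's inequality gives $\sum_t\|z_t\|^2\le\psi^2\|u\|^2$. Hence the second and third derivatives of $\ell$ are bounded by $(\chi\psi)^2$ and $(\chi\psi)^3$. Assumption 1 holds after a change of units that does not depend on $T$.

## 3 Efficient Bayesian inference

Fix a tolerance $\delta\in(0,1/2)$, and set $R=1$ when Assumption 2 is not used. Define

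$$k=n\log(3nNR/\delta),\qquad \Delta=\sqrt{Nk}+k,\qquad \eta(\tau)=\tau^2\Delta .$$

Here $\tau$ will bound the posterior scale of the shocks. We write $|v|_H=(v'Hv)^{1/2}$. The letters $c,C$ denote positive universal constants whose values may change between occurrences.

### 3.1 Unbiased likelihood estimate

Let $S_u=\nabla f(y;u)$ and $\hat G(u)=\sum_iS_u(y_i)S_u(y_i)'$. Given a prior precision $\Omega$, a Fisher scoring step is

$$\Phi(u)=u+\{\Omega+\hat G(u)\}^{-1}\{\nabla F(u)-\Omega(u-\mu)\},$$

with a pseudo-inverse if necessary. The algorithm takes as inputs $\tau$ and an integer $J\ge1$ that controls simulation effort.

**Step 1: Pilot.** In the small-shock regime, set $\tilde u=\mu$.

In the identified regime, use a subsample of order $k/\lambda^3$ records and proceed date by date. At date $t$, hold the earlier estimates fixed and maximize the likelihood of the first $t$ waves over a grid on $U_t$. Then refine all of $u_{1:t}$ by $\lceil\log_2N\rceil$ scoring steps with $\Omega=0$. After date $T$, take $\lceil\log_2N\rceil$ more such steps on the full panel to obtain $\tilde u$.

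**Step 2: Gaussian approximation.** Work in orthonormal coordinates on the support of $N(\mu,\Sigma)$, and project $\tilde u$ onto it. Put $\Omega=\Sigma^{-1}$, $\hat u=\Phi(\tilde u)$ and $\hat H=\Omega+\hat G(\hat u)$. Define

$$Q(u)=F(\hat u)+\nabla F(\hat u)'(u-\hat u)-\tfrac12|u-\hat u|^2_{\hat G(\hat u)},\qquad V=F-Q .$$

The Gaussian integral $L_0=\int e^Q\,dN(\mu,\Sigma)$ has a closed form, and

$$L=L_0\,\mathbb E_q e^V,\qquad q=N(\Phi(\hat u),\hat H^{-1}).$$

Let $\mathcal E=\{u:|u-\hat u|_{\hat H}\le A\sqrt k\}$, where $A$ is a constant fixed in the proof. Multiply $V$ by a fixed smooth cutoff function of $|u-\hat u|_{\hat H}/(A\sqrt k)$ that equals one on $[0,1]$ and zero beyond $2$. Call the product $\tilde V$.

**Step 3: Annealing.** Change coordinates to $\xi=\hat H^{1/2}(u-\Phi(\hat u))$, so that $q=N(0,I)$. Let $\pi_\beta\propto e^{\beta\tilde V}q$, and set

$$b=\min\{C\eta(\tau),\tfrac12\},\quad \kappa=\frac1{\max\{1,bk\}},\quad K=J\lceil2bk\rceil,\quad M=\lceil52/\kappa\rceil .$$

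A *move* for $\pi_\beta$ from $\xi$ has three parts.

1. Draw $\zeta\sim N(\xi,\kappa I)$ and put $\xi^\circ=\zeta/(1+\kappa)$.
2. Propose $\xi'\sim N(\xi^\circ+\kappa'\beta\nabla\tilde V(\xi^\circ),\kappa'I)$, where $1/\kappa'=1/\kappa+1-b$.
3. Accept by the Metropolis–Hastings rule for the target proportional to $\pi_\beta(\xi')e^{-\|\xi'-\zeta\|^2/(2\kappa)}$.

Draw $\xi_0\sim q$. For $j=1,\dots,K$, obtain $\xi_j$ from $\xi_{j-1}$ by $M$ moves for $\pi_{j/K}$. Return

$$\hat L=L_0\,w\,e^{(V-\tilde V)(\xi_K)},\qquad w=\exp\Big\{\frac1K\sum_{j=0}^{K-1}\tilde V(\xi_j)\Big\}.\tag{2}$$

Every move is reversible for its target, whatever the data. Induction on $j$ therefore gives the identity of Neal (2001): for nonnegative $\varphi$,

$$\mathbb E[w\,\varphi(\xi_K)\mid\text{data}]=\int\varphi\,e^{\tilde V}dq .\tag{3}$$

Taking $\varphi=e^{V-\tilde V}$ shows that $\hat L$ is positive and exactly unbiased for $L$. This holds even if the pilot fails.

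### 3.2 Accuracy and cost

**Theorem 1.** *Let Assumption 1 hold, together with one of the following conditions.*

*(i) Small shocks: $\Sigma\preceq\sigma^2I$ and $\eta(\sigma)\le c$. Set $\tau=\sigma$.*

*(ii) Identified shocks: Assumption 2 holds and $N\ge Ck/\lambda^3$. Set $\tau=(\lambda N)^{-1/2}$.*

*Write $\eta=\eta(\tau)$. Averaging over the shocks, the panel and the simulation,*

$$\mathbb E\left|\frac{\hat L}{L}-1\right|\le C\sqrt{\frac{\min\{\eta,k\eta^2\}}{J}}+C\delta+C\,\mathbb P(u\notin U),\tag{4}$$

*where the last term is absent in case (i). Steps 2 and 3 use at most $CNJ(1+k^2\eta^2)$ evaluations. In case (ii), Step 1 uses at most*

$$CN\log N+CTk\lambda^{-3}\{\log N+(CR/\lambda)^d\}$$

*further evaluations.*

*Proof.* See Appendix A.3.

To read the theorem, fix $d$ and take $\delta=1/(3NT)$, so that $k$ is of order $T\log(NT)$.

In case (i) with $N\ge k$, the condition is that $NT\sigma^4\log(NT)$ be small. A second-order term that shifts each of $NT$ Gaussian observations by $\sigma^2$ creates a Kullback–Leibler divergence of order $NT\sigma^4$. Up to the logarithm, case (i) thus applies whenever such a term is undetectable.

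In case (ii), $\eta\le2\lambda^{-1}\sqrt{k/N}$. Suppose $\lambda$ is fixed, $R$ is polylogarithmic, and $\mathbb P(u\notin U)\to0$. A single run ($J=1$) then has vanishing error as soon as $N/k\to\infty$, and it costs $\tilde O(N+T^3)$ evaluations.

Both cases follow from one result, which also accommodates model-specific pilots.

**Proposition 1.** *Let Assumption 1 hold and let $\eta=\eta(\tau)\le c$. Suppose that, with probability at least $1-\delta'$, the true shocks $u$ and a pilot $\tilde u$ computed from the data satisfy*

$$\Sigma^{-1}+N\mathcal I(u)\succeq\tau^{-2}I\ \text{ on the range of }\Sigma,\qquad \|\tilde u-u\|\le C_0\tau\sqrt k .$$

*Then Steps 2 and 3 have the cost stated in Theorem 1, and (4) holds with $\delta'$ in place of $\mathbb P(u\notin U)$. The constants depend only on $C_0$.*

*Proof.* See Appendix A.2.

Two facts drive the proof. First, a bound on the complete-data Hessian makes the complete-data score sub-Gaussian. The observed score is a conditional expectation of it and inherits this property, so no mixing is needed. Second, the leading error from linearizing the score lies in the directions where the data are informative. This is why weakly identified directions do no harm.

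The proof also shows that $L_0/L\to1$ in probability when $k\eta$, $\delta$ and $\delta'$ tend to zero. The panel then acts as a single linear Gaussian measurement of the shocks, and no simulation is needed.

### 3.3 Posterior sampling

Using $p(\mathbf x\mid\theta)\hat L$ in a Metropolis–Hastings sampler leaves the exact posterior of $\theta$ invariant (Andrieu and Roberts, 2009). Theorem 1 adds that simulation noise rarely changes what the sampler does.

**Corollary 1.** *Take any proper prior and any proposal density for $\theta$. Let $\bar\varepsilon$ be the average of $\mathbb E|\hat L/L-1|$ over the prior and the macro data. In stationarity, the sampler's accept/reject decision can be coupled to the exact-likelihood decision so that they differ with probability at most $3\bar\varepsilon$, on average over the data.*

*Proof.* See Appendix A.4.

### 3.4 Comparison with averaging over smoothing draws

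Liu and Plagborg-Møller (2023) use $\hat L_J=J^{-1}\sum_{j\le J}e^{F(u^{(j)})}$, with independent draws $u^{(j)}\sim N(\mu,\Sigma)$. It is unbiased for every $J$. However, its mean comes from very rare draws when the micro data are much more informative than the macro data.

**Theorem 2.** *In case (ii) of Theorem 1, suppose $\Sigma\succeq\sigma_0^2I$. For every $a>0$,*

$$\mathbb P(\hat L_J>aL)\le J\left(\frac{C\log(3nNR/\delta)}{\lambda N\sigma_0^2}\right)^{dT/2}+\frac{C\delta+\mathbb P(u\notin U)}{a}.$$

*Proof.* See Appendix A.4.

Fix $\lambda$ and $\sigma_0$, and let the last term vanish. With far fewer than $(cN/\log NT)^{dT/2}$ draws, $\hat L_J/L$ is then close to zero with high probability. This also applies to repeated cross sections observed in every period.

## 4 Illustration: Heterogeneous household model

The economy of Section 2.2 is covered by case (i) for any choice of observables of the kind described there. We now turn to large shocks.

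A simple condition implies Assumption 2. Suppose statistics $\phi_t$ of the first $t$ waves satisfy $\mathbb E_u\phi=Bu+\text{const}$ and $\operatorname{Var}_u\phi\preceq\omega^2I$, where $B$ is block lower triangular and $\|B^{-1}\|\le\gamma$. Then Assumption 2 holds with

$$\lambda=\min\{1/2,\,1/(8\gamma^2\omega^2)\}.$$

Part 1 is the Cramér–Rao inequality. Part 2 follows from Cauchy–Schwarz: if a scalar statistic has variance at most $\omega^2$ under two laws and its means differ by $a$, then $h^2\ge a^2/(4\omega^2+a^2)$.

In the household model with one shock, suppose the panel records employment and noisy log labor income. After removing the known tax or benefit rate, we observe

$$\phi_{it}=(Bu)_t+\alpha_i+e_{it},\qquad e_{it}\overset{iid}\sim N(0,\omega_e^2).$$

Here $(Bu)_t$ is the log wage and $\alpha_i$ is log permanent productivity. Assume the wage process is invertible, so $\|B^{-1}\|\le\gamma$. Assumption 2 then holds with $\lambda$ of order $1/T$. The factor $1/T$ arises because a common shift in all wages resembles a shift in $\alpha_i$.

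This loss is avoidable. Add one scalar, the time average of the log wage, to $\theta$. Conditional on it and on $\mathbf x$, the shocks remain Gaussian. Demeaning $\phi_{it}$ over time removes $\alpha_i$, so $\mathcal I\succeq(\gamma\omega_e)^{-2}I$ on the range of the new $\Sigma$. The demeaned cross-sectional averages give a pilot with error at most $C\gamma\omega_e\sqrt{k/N}$, with probability at least $1-\delta$.

Proposition 1 now applies with $\tau=\gamma\omega_e/\sqrt N$. The entire panel, including any wealth and consumption records, can therefore be used once $N\gtrsim T\log(NT)$, whatever the size of the shocks.

## 5 Sharpness of the small-shock threshold

Consider an economy in which a fraction $\rho$ of households is permanently exposed to the aggregate shock:

$$y_{it}=s_iu_t+e_{it},\qquad u_t\sim N(0,\sigma^2),\quad e_{it}\sim N(0,1).\tag{5}$$

All variables on the right are independent. The type $s_i$ equals $\pm1$ with probability $\rho/2$ each and zero otherwise. There are no macro data. Assumption 1 holds, and an evaluation takes $O(T)$ operations. Set $N=T$ and $\sigma^2=1/(2\rho T)$, so that $NT\sigma^4=1/(4\rho^2)$ is constant.

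The cross sections follow a spiked Wishart model with spike strength $1/2$, below the spectral threshold of $1$.

**Conjecture W.** *For fixed $\rho$, no randomized polynomial-time test distinguishes (5) from pure $N(0,1)$ noise with both error probabilities tending to zero.*

This is a special case of the hardness statement in Bandeira, Kunisky, and Wein (2020, Section 3.1), who derive it from their low-degree conjecture.

**Theorem 3.** *Assume Conjecture W. There is a constant $\rho>0$ such that, in model (5), no nonnegative unbiased estimate computable in polynomial time satisfies $\hat L/L\to1$ in probability.*

*Proof.* See Appendix A.5.

In this model $\eta(\sigma)$ is of order $\log T$. Under the conjecture, the condition $\eta(\sigma)\le c$ in Theorem 1 therefore cannot be relaxed by more than a logarithmic factor.

## 6 Conclusion

Long panels can be used in exact full-information inference at a cost linear in the number of agents and polynomial in the number of periods. This holds for every smooth model with sufficiently small aggregate shocks, and for shocks of any size when the panel identifies them as they occur.

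Several questions remain open. We require an exact individual-level filter and smoothness in the aggregate shocks. The identified regime does not cover $T$ much larger than $N$. We compare our sampler with the exact-likelihood sampler but do not bound the latter's mixing time in $\theta$. Finally, the accuracy bounds assume that the model is correctly specified.

## Appendix A: Proofs

Let $u^*$ be the true shocks. Write $\mathbb E_*$ and $\|\cdot\|_p$ for expectation and the $L^p$ norm under $p_*=p_{u^*}$. Put $S_*=S_{u^*}$, $\mathcal I=\mathcal I(u^*)$ and $G(u)=\mathbb E_*S_uS_u'$.

"With high probability" means with probability at least $1-Ce^{-2k}$. Since $e^{-k}\le\delta/(3n)$, any $O(T)$ such events hold together with probability at least $1-C\delta$.

### A.1 Preliminary lemmas

**Lemma 1.** *Under Assumption 1, $\nabla^2f\succeq-I$ and $\mathcal I(u)\preceq I$ everywhere. For $u,u'$ within distance one of $u^*$ and a unit vector $v$:*

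*(a) $\mathbb E_*e^{av'S_*}\le e^{a^2/2}$ for all $a$. The variables $(v'S_u)^2$ and $v'\nabla^2f(y;u)v$ have sub-exponential norm at most $C$ under $p_*$.*

*(b) $\|v'(S_u-S_{u'})\|_2\le C\|u-u'\|$, and*

$$\|p_u/p_*-1-(u-u^*)'S_*\|_2\le C\|u-u^*\|^2 .$$

*(c) There is $W(y)\ge0$, not depending on $u$, such that $\mathbb E_*e^W\le2^{n/2}$ and $\|\nabla^jf(y;u)\|\le C(1+W)^j$ for $j=1,2,3$.*

*Proof.* Let $g_u=\nabla\ell(y,s;u)$. For any $x\in\mathbb R^n$,

$$|\ell(u+x)-\ell(u)-x'g_u|\le\|x\|^2/2 .\tag{6}$$

Since $e^{\ell(u+x)}$ integrates to one, $\mathbb E_ue^{x'g_u}\le e^{\|x\|^2/2}$. Averaging over Gaussian $x$ gives

$$\mathbb E_ue^{(v'g_u)^2/4}\le\sqrt2,\qquad \mathbb E_ue^{\|g_u\|^2/4}\le2^{n/2}.$$

Also $p_{u+x}/p_u=\mathbb E_u[e^{\ell(u+x)-\ell(u)}\mid y]$. By Jensen's inequality and (6), for $j\ge1$,

$$\mathbb E_u(p_{u+x}/p_u)^j\le e^{(j^2+j)\|x\|^2/2}.\tag{7}$$

We begin with (c). Let $g=g_{u^*}$ and $W=\log\mathbb E_*[e^{\|g\|^2/4}\mid y]$. Jensen's inequality gives $\mathbb E_*[\|g\|\mid y]\le2\sqrt W\le1+W$. By (6) and Jensen again, the conditional law of $s$ given $y$ under $u$ has density at most $e^{2+W+\|g\|}$ relative to that under $u^*$. Using $2\|g\|\le4+\|g\|^2/4$, we obtain

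$$\mathbb E_u[e^{\|g\|}\mid y]\le e^{6+2W}.$$

Since $\|g_u\|\le\|g\|+1$, it follows that $\mathbb E_u[\|g_u\|^j\mid y]\le C(1+W)^j$ for $j\le3$. These bounds also justify differentiation under the integral. The derivatives of $f$ are sums of conditional cumulants of the derivatives of $\ell$, which proves (c). In particular (Louis, 1982),

$$S_u=\mathbb E_u[g_u\mid y],\qquad \nabla^2f=\mathbb E_u[\nabla^2\ell\mid y]+\operatorname{Var}_u(g_u\mid y).$$

These identities give $\nabla^2f\succeq-I$, the sub-Gaussian bound in (a), and hence $\mathcal I(u)\preceq I$.

For the rest of (a), both variables are bounded in absolute value by $1+Y$, where $Y=\mathbb E_u[(v'g_u)^2\mid y]$. By Cauchy–Schwarz and (7),

$$\mathbb E_*e^{Y/8}\le\{\mathbb E_u(p_*/p_u)^2\;\mathbb E_ue^{Y/4}\}^{1/2}\le C .$$

The first bound in (b) follows from (a) by polarization and integration along the segment. For the second, apply Taylor's formula with

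$$\nabla^2p_u/p_*=(p_u/p_*)(\nabla^2f+S_uS_u'),$$

and bound each factor in $L^4$ by (7) and (a). ∎

**Lemma 2.** *With high probability, for all $\|u-u^*\|\le1$,*

$$\|\nabla^2F(u)-N\mathbb E_*\nabla^2f(y;u)\|+\|\hat G(u)-NG(u)\|\le C\Delta .$$

*Proof.* Take a net of the ball with mesh $1/(Nk^3)$ and a $1/4$-net of the unit sphere. There are at most $e^{Ck}$ pairs $(u,v)$. Lemma 1(a), Bernstein's inequality and a union bound give the claim at all net points $u$.

By Lemma 1(c), $\max_iW(y_i)\le Ck$ with high probability, and $\mathbb E_*W^3\le Cn^3$. The two sums and their means are then $CNk^3$-Lipschitz in $u$. Moving to the nearest net point costs at most $C$. ∎

**Lemma 3.** *Let $\Omega\succeq0$ and $H=\Omega+N\mathcal I\succeq\tau^{-2}I$. Suppose $\eta=\eta(\tau)\le c$ and $|u^*-\mu|_\Omega\le C\sqrt k$. With high probability, the following hold whenever $|v|_H=1$ and*

$$r:=\|u-u^*\|\le c\min\{1,(\tau\sqrt N)^{-1}\}.$$

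*(a) $|v'\{\hat G(u)-N\mathcal I\}v|\le C(\eta+\tau\sqrt N\,r)$. Hence $H/2\preceq\Omega+\hat G(u)\preceq2H$.*

*(b) $|\Phi(u)-u^*|_H\le C(\sqrt k+\tau\Delta r+\sqrt N\,r^2)$.*

*(c) $|v'\{\nabla^2F(u)+N\mathcal I\}v|\le C(\eta+\tau^2\sqrt N\,|u-u^*|_H)$.*

*Proof.* Note that $\|v\|\le\tau$ and $\|v'S_*\|_2\le N^{-1/2}$. Lemma 1(b) gives $\|v'(S_u-S_*)\|_2\le C\tau r$. Consequently,

$$\|v'S_u\|_2\le CN^{-1/2},\qquad N|v'\{G(u)-\mathcal I\}v|\le C\tau\sqrt N\,r.\tag{8}$$

Together with Lemma 2, this proves (a).

For (b), we first bound the score at the truth. The variable $X=v'S_*$ is centered and sub-Gaussian with parameter $\tau$, and $\tau\sqrt k\le1$. Taylor's formula and Cauchy–Schwarz give

$$\mathbb E_*e^{\sqrt kX}\le1+\frac k{2N}+k^{3/2}\|X\|_2\,\big\|X^2e^{\sqrt k|X|}\big\|_2\le1+\frac kN\Big(\frac12+C\eta\Big).$$

Chernoff's bound and a $1/2$-net of the $H$-unit sphere yield $\sup_vv'\nabla F(u^*)\le C\sqrt k$ with high probability.

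By the definition of $\Phi$,

$$\{\Omega+\hat G(u)\}\{\Phi(u)-u^*\}=\nabla F(u)+\hat G(u)(u-u^*)-\Omega(u^*-\mu).\tag{9}$$

Multiply by $v'$. The last term contributes at most $C\sqrt k$, since $H\succeq\Omega$. Integrating the Hessian bound of Lemma 2 from $u^*$ to $u$, the other two terms contribute

$$v'\nabla F(u^*)+N\,\mathbb E_*\big[v'S_u\{1+(u-u^*)'S_u\}\big]+O(\tau\Delta r).$$

Because $\mathbb E_*[(p_u/p_*)S_u]=0$, we may subtract $p_u/p_*$ inside the braces. By Lemma 1(b), the expression in braces then has $L^2$ norm at most $Cr^2$. By (8), the middle term is at most $C\sqrt Nr^2$. Combining (9) with (a) proves (b).

For (c), let $Y=v'\nabla^2f(y;u)v+(v'S_u)^2=v'\nabla^2p_u\,v/p_u$. Then $\mathbb E_uY=0$ and $\|Y\|_2\le C\tau^2$. Hence

$$|\mathbb E_*Y|\le C\tau^2\|p_u/p_*-1\|_2\le C\tau^2\big(N^{-1/2}|u-u^*|_H+r^2\big).$$

Now use $\mathbb E_*v'\nabla^2f\,v=\mathbb E_*Y-v'G(u)v$, the bound (8), and Lemma 2. The claim follows because

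$$N\tau^2r^2\le\tau\sqrt N\,r\le\tau^2\sqrt N\,|u-u^*|_H .\qquad∎$$

**Lemma 4.** *Suppose that, in the coordinates $\xi$,*

$$|\tilde V|\le bk,\qquad\|\nabla\tilde V\|\le b\sqrt k,\qquad\|\nabla^2\tilde V\|\le b\le\tfrac12.\tag{10}$$

*Then, given the data, $\operatorname{Var}(w)/(\mathbb Ew)^2\le C\min\{b,b^2k\}/J$.*

*Proof.* The Hessian of $-\log\pi_\beta$ is at least $I/2$. By Brascamp and Lieb (1976), every smooth $\varphi$ satisfies

$$\operatorname{Var}_{\pi_\beta}\varphi\le2\,\mathbb E_{\pi_\beta}\|\nabla\varphi\|^2 .\tag{11}$$

*Spectral gap.* Consider first the ideal move, which draws $\xi'$ exactly from its conditional law given $\zeta$. We reprove the contraction bound of Chen et al. (2022). For square-integrable $\varphi(\zeta)$, let $\bar\varphi(\xi)=\mathbb E[\varphi\mid\xi]$. Then

$$\nabla\bar\varphi=\kappa^{-1}\mathbb E[(\zeta-\xi)\varphi\mid\xi],$$

so Bessel's inequality gives $\|\nabla\bar\varphi\|^2\le\operatorname{Var}(\varphi\mid\xi)/\kappa$. By (11), $\operatorname{Var}\bar\varphi\le\operatorname{Var}\varphi/(1+\kappa/2)$. The ideal kernel is this conditional expectation composed with its adjoint. Its norm on centered functions is therefore at most $1/(1+\kappa/2)\le1-\kappa/3$.

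In the actual move, the ratio of target to proposal is proportional to $e^{D}$, where

$$D=\beta\{\tilde V(\xi')-\tilde V(\xi^\circ)-\nabla\tilde V(\xi^\circ)'(\xi'-\xi^\circ)\}-\tfrac b2\|\xi'-\xi^\circ\|^2 .$$

By (10), $-b\|\xi'-\xi^\circ\|^2\le D\le0$. Under the proposal,

$$b\,\mathbb E\|\xi'-\xi^\circ\|^2\le b(\kappa k+\kappa^2b^2k)\le2 .$$

By Jensen's inequality, the normalized density ratio is at most $e^2$. Given $\zeta$, the Metropolis kernel thus dominates $e^{-2}$ times its target, as in Mengersen and Tweedie (1996).

The actual kernel is consequently a mixture of the ideal kernel, with weight $e^{-2}$, and another invariant kernel. Its norm on centered functions is at most $1-\kappa/(3e^2)$. After $M$ moves this norm is at most $1/10$.

*Second moment.* Write $\pi_j$ for $\pi_{j/K}$, and let $P_j$ be the corresponding $M$-move kernel. Put $g_j=d\pi_{j+1}/d\pi_j$, so that $w/\mathbb Ew=\prod_{j<K}g_j(\xi_j)$. Since $K\ge2bk$, we have $g_j\le e$. By (11),

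$$\operatorname{Var}_{\pi_j}g_j\le\varsigma^2:=2e^2b^2k/K^2 .$$

Let $\varphi_j$ be the $\pi_j$-density of the law of $\xi_j$ weighted by $\prod_{i<j}g_i(\xi_i)^2$. Then $\varphi_0=1$, and reversibility gives $\varphi_{j+1}=P_{j+1}(\varphi_jg_j)$. Let $a_j$ and $\epsilon_j$ be the mean and standard deviation of $\varphi_j$ under $\pi_j$. We have

$$a_{j+1}=\mathbb E_{\pi_j}[\varphi_jg_j^2]\le(1+\varsigma^2)a_j+4\varsigma\epsilon_j,$$

$$\epsilon_{j+1}\le\tfrac1{10}\|\varphi_jg_j-a_j\|_{L^2(\pi_{j+1})}\le\tfrac1{10}(5\epsilon_j+2\varsigma a_j).$$

By induction, $a_j\le(1+5\varsigma^2)^j$ and $\epsilon_j\le\varsigma(1+5\varsigma^2)^j$. Hence

$$\mathbb Ew^2/(\mathbb Ew)^2=a_K\le\exp(10e^2b^2k/K).$$

Finally, $b^2k/K\le\min\{b,b^2k\}/J\le1/2$. ∎

### A.2 Proof of Proposition 1

Restrict the model to the support of $N(\mu,\Sigma)$. This preserves Assumption 1, and projecting the pilot does not increase its error. With high probability, $|u^*-\mu|_\Omega\le C\sqrt k$. Work on the event where this bound, the hypotheses of the proposition, and Lemma 3 all hold. Its complement has probability at most $\varepsilon=\delta'+C\delta$.

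If $r\le C\tau\sqrt k$, then

$$r^2\le C\eta,\qquad\tau\sqrt Nr\le C\eta,\qquad\tau\Delta r+\sqrt Nr^2\le C\eta\sqrt k .$$

For small $c$, Lemma 3 therefore applies to $\tilde u$ and then to $\hat u$. Both $\hat u$ and $\Phi(\hat u)$ lie within $H$-distance $C\sqrt k$ of $u^*$, and $H/2\preceq\hat H\preceq2H$. Choose $A$ large enough that

$$u^*\in\mathcal E,\qquad|\Phi(\hat u)-\hat u|_{\hat H}\le(A-3)\sqrt k .$$

Gaussian concentration then gives $q(\mathcal E^c)\le e^{-2k}$.

On the support of $\tilde V$ we have $|u-u^*|_H\le C\sqrt k$. Apply Lemma 3(c) at $u$ and Lemma 3(a) at $\hat u$. In the coordinates $\xi$, they give $\|\nabla^2V\|\le C\eta$ on this support. Both $V$ and its gradient vanish at $\hat u$. Integrating from $\hat u$ and applying the product rule to the cutoff proves (10), with $b=C\eta\le1/2$.

The bounds (10) and $q(\mathcal E^c)\le e^{-2k}$ are properties of the data alone, and they fail with probability at most $\varepsilon$. When they fail, unbiasedness still gives $\mathbb E[|\hat L/L-1|\mid\text{data}]\le2$. Suppose now that they hold.

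Let $\pi\propto e^Vq$ be the posterior of $u$, and let $\tilde\pi\propto e^{\tilde V}q$. Denote their normalizing constants by $Z=L/L_0$ and $\tilde Z$. Since $V=\tilde V$ on $\mathcal E$,

$$Z\pi(\mathcal E)=\tilde Z\tilde\pi(\mathcal E),\qquad\tilde\pi(\mathcal E^c)\le e^{2bk}q(\mathcal E^c)\le\delta .\tag{12}$$

In particular, $\tilde Z\le2Z$. The variables $\hat L/L_0$ and $w$ coincide when $\xi_K\in\mathcal E$. By (3) and (12),

$$\mathbb E\big[|\hat L/L_0-Z|\mid\text{data}\big]\le\operatorname{Var}(w)^{1/2}+2\tilde Z\tilde\pi(\mathcal E^c)+2Z\pi(\mathcal E^c).$$

The set $\mathcal E$ is determined by the data, and $\pi$ is the conditional law of $u^*$ given the data. Therefore

$$\mathbb E\,\pi(\mathcal E^c)=\mathbb P(u^*\notin\mathcal E)\le\varepsilon .$$

Dividing by $Z$, averaging over the data, and applying Lemma 4 proves the error bound. There are $KM\le CJ(1+k^2\eta^2)$ moves, each using $O(N)$ evaluations. ∎

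The remark after Proposition 1 follows from (12) and $|\log\tilde Z|\le bk$.

### A.3 Proof of Theorem 1

In case (i), $\Sigma^{-1}\succeq\sigma^{-2}I$ on the range of $\Sigma$. Also $\|\mu-u^*\|\le C\sigma\sqrt k$ with high probability. Proposition 1 applies.

In case (ii), condition on $u^*\in U$. The information bound in Proposition 1 holds, and $\eta\le c$. It remains to analyze the pilot.

Use the first $N_0=\lceil Dk/\lambda^3\rceil$ records, where $D$ is a large constant. Put

$$r_0=\sqrt{k/(\lambda N_0)}\le\lambda/\sqrt D .$$

Let $F_t$ be the log likelihood of their first $t$ waves. The truncated model satisfies Assumption 1, because later observations can be treated as latent. Use a grid on $U_t$ with covering radius $r_0$ and at most $(CR/r_0)^d$ points.

*Scoring.* Apply Lemma 3(b) with $\Omega=0$ and $\tau=(\lambda N_0)^{-1/2}$. For a small constant $c_1$, a scoring step maps any error $r\le c_1\sqrt\lambda$ to an error of at most

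$$C\big(r_0+D^{-1/2}r+r^2/\sqrt\lambda\big)\le Cr_0+r/2 .$$

For large $D$, the iterates stay within distance $c_1\sqrt\lambda$ of the truth. After $\lceil\log_2N\rceil$ steps, their error is at most $\bar r=C_1r_0$. Here $c_1$ and $C_1\ge1$ do not depend on $D$.

*Grid search.* Suppose inductively that $\|\tilde u_{<t}-u^*_{<t}\|\le\bar r$, which is vacuous for $t=1$. We show that the grid maximizer puts us within distance $c_1\sqrt\lambda$ of $u^*_{1:t}$.

Let $\mathcal V$ be an $\bar r$-net of the sphere of radius $2\bar r$ around $u^*_{<t}$, with at most $5^n$ points. Its convex hull contains the ball of radius $\bar r$. Since $\nabla^2F_t\succeq-N_0I$, every grid point $a$ satisfies

$$F_t(\tilde u_{<t},a)\le\max_{z\in\mathcal V}F_t(z,a)+2N_0\bar r^2 .\tag{13}$$

For each fixed pair $(z,a)$, writing $h=h_t((z,a),u^*)$,

$$\mathbb E\,e^{\{F_t(z,a)-F_t(u^*)\}/2}=(1-h^2/2)^{N_0}\le e^{-N_0h^2/2}.$$

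There are at most $e^{Ck}$ pairs. With high probability, all of them satisfy

$$F_t(z,a)-F_t(u^*)\le-N_0h_t((z,a),u^*)^2+Ck.\tag{14}$$

Lemma 1(a) also gives $\|\nabla F_t(u^*)\|\le C\sqrt{N_0k}$ with high probability. Let $a^*$ be the grid point nearest to $u_t^*$. Using $\nabla^2F_t\succeq-N_0I$ and $k\le N_0\bar r^2$,

$$F_t(\tilde u_{<t},a^*)-F_t(u^*)\ge-CN_0\bar r^2 .\tag{15}$$

By (13)–(15), the maximizer $\hat a$ satisfies $h_t((z,\hat a),u^*)\le C\bar r$ for some $z\in\mathcal V$. Because $\mathcal I_t\preceq I$, the Hellinger distance is $1/2$-Lipschitz in the shocks. Hence $h_t((u^*_{<t},\hat a),u^*)\le C\bar r$. For large $D$, part 2 of Assumption 2 gives

$$\|\hat a-u_t^*\|\le C\bar r/\sqrt\lambda\le CC_1\sqrt{\lambda/D}.$$

For large $D$, the total error is thus at most $c_1\sqrt\lambda$. Scoring reduces it to $\bar r$, which completes the induction.

The same scoring argument on the full panel yields

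$$\|\tilde u-u^*\|\le C\sqrt{k/(\lambda N)}.\tag{16}$$

We used $O(T)$ high-probability events, so Proposition 1 applies with $\delta'=C\delta+\mathbb P(u\notin U)$. Each date costs $N_0$ evaluations per grid point and per scoring step, and $r_0$ is of order $\lambda$. This gives the stated cost. ∎

### A.4 Proofs of Corollary 1 and Theorem 2

*Corollary 1.* Let $X=\hat L/L$ at the current parameter and let $X'$ be the same ratio at the proposed one. Let $a$ be the posterior density at the current parameter times the forward proposal density, and let $a'$ be the reverse product. In stationarity, the law of $X$ is weighted by $X$.

Use the same uniform variable for both decisions. The probability of disagreement is the integral, over both parameters, of

$$\mathbb E\big|\min(aX,a'X')-X\min(a,a')\big|\le2a\,\mathbb E|X-1|+a'\,\mathbb E|X'-1| .$$

This integral is at most three times the posterior mean of $\mathbb E|X-1|$. Averaging over the data gives $3\bar\varepsilon$. ∎

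*Theorem 2.* Let $\mathcal B$ be the ball around $\tilde u$ with the radius in (16). Its expected posterior probability is at least $1-C\delta-\mathbb P(u\notin U)$. By Markov's inequality, draws outside $\mathcal B$ contribute more than $aL$ to $\hat L_J$ with probability at most $\{C\delta+\mathbb P(u\notin U)\}/a$.

The density of $N(\mu,\Sigma)$ is at most $(2\pi\sigma_0^2)^{-n/2}$. A ball of radius $r$ has volume at most $(2\pi er^2/n)^{n/2}$. Each draw therefore lands in $\mathcal B$ with probability at most $\{Ck/(n\lambda N\sigma_0^2)\}^{n/2}$. A union bound over the $J$ draws completes the proof. ∎

### A.5 Proof of Theorem 3

Let $Y$ be the $N\times T$ data matrix. Let $\mathbb P_0$ be the pure-noise law, with density $p_0$, and let $\mathbb P_1$ be the law (5), with density $L$. We use an exhaustive-search statistic, as in Banks et al. (2018), only in the analysis.

Let $\mathcal A$ be the event that $\|Y'v\|^2\ge1.25\,T\|v\|^2$ for some nonzero $v\in\{0,\pm1\}^N$ with at most $2\rho N$ nonzero entries.

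Under $\mathbb P_0$, each ratio $\|Y'v\|^2/\|v\|^2$ is $\chi_T^2$ and exceeds $1.25\,T$ with probability at most $e^{-T/80}$. For small fixed $\rho$, there are at most $e^{T/160}$ candidate vectors. Hence $\mathbb P_0(\mathcal A)\le e^{-T/160}$.

Under $\mathbb P_1$, the choice $v=s$ gives the ratio $(1+\sigma^2\|s\|^2)\chi_T^2$, which is $\{1.5+o_p(1)\}T$. Hence $\mathbb P_1(\mathcal A)\to1$, and

$$\mathbb P_1(L\le2Tp_0)\le\mathbb P_1(\mathcal A^c)+2T\,\mathbb P_0(\mathcal A)\to0 .$$

Suppose an estimate as in the theorem existed, and reject pure noise when $\hat L>Tp_0$. By the last display and $\hat L/L\to1$, this test has power tending to one. By unbiasedness, $\mathbb E_0[\hat L/p_0]=\int L=1$, so its size is at most $1/T$. It runs in polynomial time, which contradicts Conjecture W. ∎
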